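\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\re}{Re}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\va}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

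\begin{document}

\title[Elastic Navier-Stokes-Poisson equations without damping]{The $3D$ compressible elastic Navier-Stokes-Poisson equations without damping or structural constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global well-posedness near the constant state for the three-dimensional compressible elastic Navier-Stokes-Poisson equations without damping, under the no-slip condition, in the half-space and in exterior domains. This answers a question of Wu and Wang. The result holds in every uniformly $C^3$ domain, with or without elasticity, and for Dirichlet or Neumann conditions on the potential. No structural constraint is imposed on the deformation gradient, and the $H^2$ norm of the data may be large if the energy is correspondingly small. In the half-space and in exterior domains the solution converges to a stationary state. The usual structural constraints characterize the data for which this state is the constant one.
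\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a compressible, viscoelastic, electrically conducting fluid which fills a region $\Omega\subset\R^3$ and adheres to its boundary. The regions of main interest are the half-space and the exterior of an obstacle. The motion is governed by the elastic Navier-Stokes-Poisson equations
\begin{align}\label{sys}
\begin{cases}
\rho_t+\diver(\rho u)=0,\\
(\rho u)_t+\diver(\rho u\otimes u)+\na P(\rho)=\mu\Delta u+(\mu+\lambda)\na\diver u+c^2\diver(\rho\F\F^T)+\rho\na\phi-\al\rho u,\\
\F_t+u\cdot\na\F=\na u\,\F,\\
\Delta\phi=\rho-e^{-\beta\phi}
\end{cases}
\end{align}
for the density $\rho$, the velocity $u$, the deformation gradient $\F$ and the electrostatic potential $\phi$. The pressure is smooth with $P'>0$, and $\mu>0$, $3\lambda+2\mu\ge0$. The constants $c\ge0$ and $\al\ge0$ measure elasticity and friction. The background charge is constant if $\beta=0$ and has the Boltzmann distribution if $\beta=1$; we treat both cases. The initial and boundary conditions are
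\begin{align}\label{bc}
(\rho,u,\F)|_{t=0}=(\rho_0,u_0,\F_0),\qquad u|_{\pa\Omega}=0,\qquad \phi|_{\Gamma_D}=0,\qquad \na\phi\cdot\nu|_{\Gamma_N}=0.
\end{align}
Here $\nu$ is the outer normal, $\Gamma_D$ is a union of components of $\pa\Omega$, and $\Gamma_N=\pa\Omega\setminus\Gamma_D$. Either set may be empty. We study perturbations of $(\rho,u,\F,\phi)=(1,0,\I,0)$.

Two simpler models are contained in \eqref{sys}. Removing the potential gives the compressible viscoelastic system. If $c=0$, then $\F$ does not act on the fluid. In that case we delete $\F$ and its equation, and obtain the Navier-Stokes-Poisson system. We recall what is known about these models.

For the viscoelastic system, Qian \cite{Qian} constructed small global solutions in bounded domains, exterior domains and the half-space, extending the theory of Matsumura and Nishida \cite{MN}. Decay rates in exterior domains are given in \cite{DWY}. These works assume structural constraints of the form
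\begin{align}\label{constr}
\rho_0\det\F_0=1,\qquad \F_0^{-1}=\I+\na\varphi_0,\qquad \varphi_0|_{\pa\Omega}=0.
\end{align}
In the whole space, Zhu \cite{Zhu} showed that such constraints can be avoided.

For the Navier-Stokes-Poisson system, Liu and Zhong \cite{LZ} solved the Neumann problem in bounded domains, and Liu, Luo and Zhong \cite{LLZ} treated exterior domains with $\al>0$. Du and Liu \cite{DL} allowed $\al=0$ outside a ball under a slip condition. Recently Liu, Wu and Zhong \cite{LWZ} solved the no-slip problem with $\al=0$ in the half-space and in smooth exterior domains, for small $H^3$ data and the Neumann condition on $\phi$. They also obtained algebraic decay under further low-frequency assumptions. Their proof rests on a dissipation estimate for the density which uses the Neumann condition.

For the full system under \eqref{constr}, Wang and Wu \cite{WW21} treated bounded domains. The work closest to ours is that of Wu and Wang \cite{WW}. They obtained global solutions in the half-space and in exterior domains when $\al>0$, \eqref{constr} holds, and $\|(\rho_0-1,u_0,\F_0-\I)\|_{H^2}+\|\varphi_0\|_{L^2}$ is small. They left the case $\al=0$ open, and also listed as open the Dirichlet problem for $c=\al=0$ in bounded domains. As reported in \cite{LWZ}, Shen and Wang \cite{SW} have since removed the damping in the half-space, with Hodge boundary conditions in place of the no-slip condition and with the Neumann condition on $\phi$.

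{\it Comments on the damping term}. The scheme of \cite{WW} shows that the whole perturbation is square integrable in time. Without friction, the energy law gives this only for $\na u$. We never estimate the density, the deformation or the electric field in $L^2$ in time. Instead we keep the energy law exact and write the higher-order estimate as an equation for the rate of change of the force. Every nonlinear term in that equation contains a factor $u$ or a derivative of $u$, so dissipation of the velocity gradient is enough.

{\it Comments on the method}. The zero-order and time-derivative estimates follow familiar lines, cf. \cite{MN,WW}, and the elastic energy is handled in Lagrangian coordinates as in \cite{JJ}. Controlling a high norm by a low one, and deducing this from resolvent bounds, is the idea of the nonlinear damping estimates of shock wave theory; see \cite{Zum}. Our Lemma \ref{abstract} is a statement of this kind, proved with a variant of Berberian's sequence space \cite{Ber}. The plasma oscillation is removed by a filter in time and a div-curl estimate. This step does not distinguish between Dirichlet and Neumann conditions.

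{\it Main contributions}. We remove the damping, the constraints \eqref{constr}, the assumption $\varphi_0\in L^2$, the restriction on the shape of $\Omega$ and the smallness of the $H^2$ norm. Table \ref{tab} summarizes the position, to the best of our knowledge.

\begin{table}[htbp]
\caption{Global solutions under the no-slip condition}\label{tab}
\centering
\begin{tabular}{llll}
\toprule
Equations & Potential & Bounded domains & Half-space, exterior\\
\midrule
$c=0$, $\al=0$ & Neumann & \cite{LZ} & \cite{LWZ}\\
$c=0$, $\al=0$ & Dirichlet & this paper & this paper\\
$c>0$, $\al>0$, with \eqref{constr} & either & \cite{WW21} & \cite{WW}\\
$c>0$, $\al=0$, with \eqref{constr} & either & \cite{WW21} & this paper\\
$c>0$, $\al\ge0$, without \eqref{constr} & either & this paper & this paper\\
\bottomrule
\end{tabular}
\end{table}

Throughout, $\Omega$ is a \emph{uniformly $C^3$ domain}. This means that in a ball of fixed radius about any boundary point, $\Omega$ is, after a rigid motion, the region above a graph whose $C^3$ norm has a fixed bound. Examples are the half-space, layers, and bounded or exterior domains of class $C^3$. Let $V=\{\chi\in H^1:\chi|_{\Gamma_D}=0\}$, and let $\mathcal H$ be the closure of $\na V$ in $L^2$. The Poisson equation and its boundary conditions are understood as
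\begin{align}\label{weak}
\int_\Omega\big[\na\phi\cdot\na\chi+(\rho-e^{-\beta\phi})\chi\big]\,dx=0\quad\text{for all }\chi\in V,
\end{align}
with $\na\phi\in\mathcal H$ if $\beta=0$, and $\phi\in V\cap L^\infty$ if $\beta=1$. In the half-space or an exterior domain we fix the additive constant in $\phi$ by $\phi\in L^6$.

We call the data \emph{admissible} if $(\rho_0-1,\F_0-\I)\in H^2$, $u_0\in H^2\cap H^1_0$, $\inf\rho_0>0$, and \eqref{weak} has a solution $\phi_0$ for $\rho=\rho_0$. The last condition is automatic if $\beta=1$. If $\beta=0$, it says that the electrostatic energy is finite. We write
\begin{align*}
U=(\rho-1,u,\F-\I,\na\phi),\qquad \va_0=\|U_0\|_{L^2},\qquad M_0=\|U_0\|_{H^2}.
\end{align*}
By Lemma \ref{potential}, $M_0$ is finite. A \emph{strong solution} on $[0,T]$ is a solution with $\inf\rho>0$ and
\begin{align*}
&U\in C([0,T];H^2),\qquad u\in L^2(0,T;H^3\cap H^1_0),\\
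&(\rho_t,\F_t)\in C([0,T];H^1),\qquad u_t\in C([0,T];L^2)\cap L^2(0,T;H^1_0).
\end{align*}

\begin{Theorem}\label{th1}
Let $\Omega$ be a uniformly $C^3$ domain, $c\ge0$, $\beta\in\{0,1\}$ and $\bar\al>0$. There are constants $\delta,C>0$ with the following property. For every $\al\in[0,\bar\al]$ and all admissible data with
\begin{align}\label{small}
\va_0M_0^3\le\delta,
\end{align}
the problem \eqref{sys}--\eqref{bc} has a unique global strong solution, and
\begin{align}
\sup_{t\ge0}\|U\|_{L^2}^2+\int_0^\infty\big(\|\na u\|_{L^2}^2+\al\|u\|_{L^2}^2\big)\,dt&\le C\va_0^2,\label{est1}\\
\sup_{t\ge0}\big(\|U\|_{H^2}^2+\|U_t\|_{L^2}^2\big)+\int_0^\infty\big(\|\na u\|_{H^2}^2+\|\na u_t\|_{L^2}^2+\al\|u_t\|_{L^2}^2\big)\,dt&\le CM_0^2.\label{est2}
\end{align}
\end{Theorem}

\begin{Theorem}\label{th2}
Let $\Omega$ be the half-space or an exterior domain, and let $\delta$ in Theorem \ref{th1} be small enough. Then there is a stationary solution $(\rho_\infty,0,\F_\infty,\phi_\infty)$ with $U_\infty\in H^2$ such that
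\begin{align*}
\lim_{t\to\infty}\big(\|U(t)-U_\infty\|_{L^\infty}+\|U(t)-U_\infty\|_{W^{1,p}}\big)=0\qquad\text{for }2<p<6.
\end{align*}

(i) If $c=0$, then $U_\infty=0$.

(ii) If $c>0$, then $U_\infty=0$ if and only if \eqref{constr} holds for some $\varphi_0\in L^6$.
\end{Theorem}

\begin{Remark}
The data of \cite{WW} satisfy \eqref{small}. Indeed, \eqref{constr} gives $\rho_0-1=\diver\varphi_0+O(|\na\varphi_0|^2)$, so for $\beta=0$ we have $\|\na\phi_0\|_{L^2}\lesssim\|\varphi_0\|_{L^2}+\|\na\varphi_0\|_{L^{12/5}}^2$. Two conclusions of \cite{WW} are absent from Theorem \ref{th1}. One is an $L^2$ bound for the deformation $\varphi$, which is not defined for general data. The other is a bound for $\na\phi$ in $H^3$, which follows from \eqref{est2} by elliptic regularity when $\Omega$ is uniformly $C^4$.
\end{Remark}

\begin{Remark}
Finite electrostatic energy cannot be dropped: for a solution with the above regularity of $(\rho,u,\F)$, the momentum equation forces $\na\phi\in L^2$. Condition \eqref{small} allows $M_0$ to be arbitrarily large. Take, for example, $(\rho_0,\F_0)=(1,\I)$ and $u_0=N^{-7/4}\sin(Nx_1)\,w(x)$ with $w\in C_c^\infty(\Omega)$ and $N$ large. With an exponent smaller than $3$, the condition would no longer keep $\rho_0$ away from vacuum. To see this, take for $1-\rho_0$ a bump of height close to $1$ and width $\ell\to0$; then $\va_0\sim\ell^{3/2}$ and $M_0\sim\ell^{-1/2}$.
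\end{Remark}

\begin{Remark}
We prove neither a rate of convergence nor convergence in $L^2$, so the decay estimates of \cite{LWZ} are not contained in our results. The constant $\delta$ is uniform as $\al\to0$. We do not claim that it is uniform as $c\to0$.
\end{Remark}

\noindent\textbf{Notation}. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $H^{-1}$ for the dual of $H^1_0$, and $L^p_TX$ for $L^p(0,T;X)$. We put $[g]=\|g\|_{L^\infty}+\|\na g\|_{L^3}$ and $D_t=\pa_t+u\cdot\na$. Also $(\na u)^{ij}=\pa_ju^i$, and the divergence of a matrix acts on its rows. Unless stated otherwise, the constants $C$ and those implied by $\lesssim$ depend only on $\Omega,\Gamma_D,\mu,\lambda,c,P$ and $\bar\al$.

Section \ref{s2} contains the reformulation and the auxiliary lemmas. The lower-order and higher-order estimates are proved in Sections \ref{s3} and \ref{s4}. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s5} and \ref{s6}, and local existence in Appendix \ref{app}.

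\section{Preliminaries}\label{s2}

\subsection{Reformulation}
Put $\gamma=P'(1)$ and
\begin{align*}
\cL=\mu\Delta+(\mu+\lambda)\na\diver,\qquad \cM=c^2\Delta+\gamma\na\diver,\qquad \bS=c^2(\rho\F\F^T-\I)-(P(\rho)-P(1))\I.
\end{align*}
Note that $\mu+\lambda>0$. The momentum equation reads
\begin{align}\label{mom}
\rho(u_t+u\cdot\na u+\al u-\na\phi)=\cL u+\diver\bS.
\end{align}
In terms of
\begin{align*}
z=\rho^{-1}\diver\bS,\qquad f=u_t-\na\phi,
\end{align*}
it becomes
\begin{align}\label{zf}
z-f=-\cL u+r,\qquad r:=u\cdot\na u+\al u+(1-\rho^{-1})\cL u.
\end{align}
With $\mathbb B=\rho\F\F^T$, the two transport equations give
\begin{align*}
D_t\bS=c^2(\na u\,\mathbb B+\mathbb B\na u^T-\mathbb B\diver u)+\rho P'(\rho)(\diver u)\I.
\end{align*}
When the coefficients are frozen at $(\rho,\F)=(1,\I)$, the divergence of the right-hand side is $\cM u$. Since $D_t\pa_j=\pa_jD_t-\pa_ju\cdot\na$, we obtain
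\begin{align}\label{Dz}
D_tz=\cM u+R,\qquad R=A_1(U)\na^2u+A_2(U)\na U\,\na u,
\end{align}
where $A_1,A_2$ are smooth tensor-valued functions and $A_1(0)=0$. No constraint on $\F$ has been used. If $c=0$, then $z=-\na h(\rho)$, where $h(\rho)=\int_1^\rho P'(s)s^{-1}ds$.

Let $\eta(\cdot,t)$ be the flow of $u$ which equals the identity at a time $t_0$. Put $\xi=\eta-\mathrm{id}$, $J=\det\na\eta$ and $v=u\circ\eta=\xi_t$. Since $u\in L^2_T(H^3\cap H^1_0)$, the map $\eta(\cdot,t)$ is a $C^1$ diffeomorphism of $\overline\Omega$ fixing the boundary, and $\xi(t)\in H^3\cap H^1_0$. By the chain rule,
\begin{align}\label{comp}
\tfrac12\|g\|_{H^1}\le\|g\circ\eta\|_{H^1}\le2\|g\|_{H^1}\qquad\text{if }\|\na\xi\|_{L^\infty}\le\tfrac1{10}.
\end{align}
If also $\|\na^2\xi\|_{L^3}\le1$, the $H^2$ norms of $g$ and $g\circ\eta$ are comparable. For $t_0=0$ we have
\begin{align}\label{lag}
\rho\circ\eta=\rho_0/J,\qquad \F\circ\eta=\na\eta\,\F_0.
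\end{align}
Put $\mathbb G=\rho_0\F_0\F_0^T$. The Piola identity $\diver\cof\na\eta=0$ then gives
\begin{align}\label{piola}
\rho_0\,z\circ\eta=\diver\bP,\qquad \bP:=c^2(\na\eta\,\mathbb G-\I)-\big(P(\rho_0/J)-P(1)\big)\cof\na\eta.
\end{align}
The tensor $\bP$ is a smooth function of $(\rho_0-1,\F_0-\I,\na\xi)$ which vanishes at the origin. Its linear part in $\na\xi$ there is $c^2\na\xi+\gamma(\diver\xi)\I$, whose divergence is $\cM\xi$.

\subsection{Auxiliary Lemmas}

\begin{Lemma}\label{sob}
(i) We have $[g]+\|g\|_{H^1}\lesssim\|g\|^{1/4}\|g\|_{H^2}^{3/4}$ and $[g]\lesssim\|g\|_{H^1}^{1/2}\|g\|_{H^2}^{1/2}$. For $w\in H^1_0$ we have $\|w\|_{L^6}\lesssim\|\na w\|$ and $\|w\|_{L^\infty}\lesssim\|\na w\|_{H^1}$.

(ii) For every $\theta>0$ and $g\in H^1$, $\|g\|\le\theta\|g\|_{H^1}+C_\theta\|g\|_{H^{-1}}$.

(iii) We have $\|ag\|_{H^{\pm1}}\lesssim[a]\,\|g\|_{H^{\pm1}}$. Let $\Phi$ be smooth near $0$ with $\Phi(0)=0$, and let $[g]$ be small. Then $\|\Phi(g)\|_{H^2}\le C_\Phi\|g\|_{H^2}$. If also $\na\Phi(0)=0$, then $\|\Phi(g)\|_{H^2}\le C_\Phi[g]\,\|g\|_{H^2}$.
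\end{Lemma}
\begin{proof}
Part (i) follows by extension to $\R^3$. For (ii), let $\vartheta$ be a Lipschitz cutoff which vanishes on $\pa\Omega$ and equals $1$ at distance at least $\ell$ from it. Then $\int\vartheta g^2\le C\ell^{-1}\|g\|_{H^1}\|g\|_{H^{-1}}$ and $\int(1-\vartheta)g^2\le C\ell\|g\|_{H^1}^2$. Part (iii) follows from H\"older's inequality, the embedding $H^1\subset L^6$, and duality.
\end{proof}

\begin{Lemma}\label{ell}
Let $k\in\{0,1\}$.

(i) Let $a,b\in\mathbb C$ with $\re a>0$ and $\re b\ge0$. If $w\in H^1_0$ and $g=a\Delta w+b\na\diver w\in H^k$, then $\|\na w\|_{H^{k+1}}\le C_{a,b}(\|g\|_{H^k}+\|\na w\|)$.

(ii) Let $\na\psi\in\mathcal H$ and $g\in H^k$ satisfy $\int(\na\psi\cdot\na\chi+g\chi)=0$ for all $\chi\in V$. Then $\|\na\psi\|_{H^{k+1}}\lesssim\|g\|_{H^k}+\|\na\psi\|$. Moreover $\na\psi\times\nu=0$ on $\Gamma_D$ and $\na\psi\cdot\nu=0$ on $\Gamma_N$.

(iii) If $w\in H^3\cap H^1_0$ and $p\in H^2$, then
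\begin{align*}
\|w\|_{H^3}\lesssim\|\Delta w-\na p\|_{H^1}+\|\diver w\|_{H^2}+\|w\|_{H^2}+\|p\|_{H^1}.
\end{align*}

(iv) If $g\in H^1$, and on each component of $\pa\Omega$ either $g\times\nu=0$ or $g\cdot\nu=0$, then $\|g\|_{H^1}\lesssim\|\diver g\|+\|\curl g\|+\|g\|_{H^{-1}}$.
\end{Lemma}
\begin{proof}
Parts (i)--(iii) are the classical interior and boundary estimates for strongly elliptic systems, the Laplacian and the Stokes system \cite{ADN,Galdi,Temam}. They are summed over a cover by balls of fixed size and bounded overlap, on which the local constants are uniform. In (i) and (ii) the local zero-order terms are removed by Poincar\'e's inequality, after subtracting a constant on each patch that carries no Dirichlet condition.

For (iv), the difference $\|\na g\|^2-\|\diver g\|^2-\|\curl g\|^2$ is a boundary integral bounded by $C\|g\|_{L^2(\pa\Omega)}^2$; see \cite[Section 3.1]{Gri}. The trace inequality gives the estimate with $\|g\|$ on the right. Now apply Lemma \ref{sob}(ii).
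\end{proof}

\begin{Lemma}\label{curl}
For $w\in H^3\cap H^1_0$ we have $\|w\|_{H^3}\lesssim\|\curl\Delta w\|+\|\na\diver w\|_{H^1}+\|w\|_{H^1}$.
\end{Lemma}
\begin{proof}
Let $p\in H^1$ solve $\int(\na p\cdot\na\chi+p\chi)=\int\Delta w\cdot\na\chi$ for all $\chi\in H^1$. Then $\|p\|_{H^1}\le\|\Delta w\|$, and $p\in H^2$ by regularity for the Neumann problem. The field $g=\Delta w-\na p$ satisfies $\diver g=-p$, $\curl g=\curl\Delta w$ and $g\cdot\nu=0$. By Lemma \ref{ell}(iv), $\|g\|_{H^1}\lesssim\|\curl\Delta w\|+\|w\|_{H^2}$. Apply Lemma \ref{ell}(iii) and interpolate $\|w\|_{H^2}$ between $H^1$ and $H^3$.
\end{proof}

Let $\Pi$ denote the orthogonal projection of $L^2$ onto $\mathcal H$.

\begin{Lemma}\label{potential}
Let $\rho-1\in H^2$ with $m^{-1}\le\rho\le m$. The constants below may depend on $m$.

(i) If $\beta=0$, then \eqref{weak} determines at most one $\na\phi\in\mathcal H$, and
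\begin{align*}
\|\na\phi\|_{H^{k+1}}\lesssim\|\rho-1\|_{H^k}+\|\na\phi\|,\qquad k=0,1.
\end{align*}
Along a strong solution, $\na\phi_t=-\Pi(\rho u)$, $\Delta\phi_t=\rho_t$ and $\|\na\phi_t\|_{H^1}\lesssim\|\rho_t\|+\|u\|$.

(ii) If $\beta=1$, then \eqref{weak} has a unique solution. It satisfies $m^{-1}\le e^{-\phi}\le m$ and $\|\phi\|_{H^{k+2}}\lesssim\|\rho-1\|_{H^k}$ for $k=0,1$. The map $\rho-1\mapsto\phi$ is Lipschitz from $L^2$ to $H^2$. In particular, $\|\phi_t\|_{H^2}\lesssim\|\rho_t\|$ along a strong solution.
\end{Lemma}
\begin{proof}
For (i), the continuity equation gives $\int\na\phi_t\cdot\na\chi=-\int\rho u\cdot\na\chi$ for $\chi\in V$. The estimates follow from Lemma \ref{ell}(ii).

For (ii), continue $e^{-s}$ affinely outside $|s|\le\log m$, and minimize the resulting uniformly convex functional on $V$. Testing with $(\pm\phi-\log m)_+$ shows that $|\phi|\le\log m$. Testing the difference of two equations with the difference of the solutions gives uniqueness and the Lipschitz bound in $H^1$. Lemma \ref{ell}(ii) gives the rest.
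\end{proof}

\section{Lower-order Energy Estimates}\label{s3}

In this section and the next, $U$ is a strong solution on $[0,T]$, $M\ge M_0$, and
\begin{align}\label{boot}
\|U\|_{L^\infty_TH^2}+\|\na u\|_{L^2_TH^2}\le M,\qquad \|U\|_{L^\infty_TL^\infty}\le\ka_0,\qquad \ka:=\va_0^{1/4}M^{3/4}\le\ka_0.
\end{align}
Here $\ka_0\le\frac12$ is a small constant, which we shall decrease finitely many times. No constant depends on $T$, $M$, $\al$ or $\ka_0$. We begin with the basic energy.

\begin{Lemma}\label{l31}
It holds that $\|U\|_{L^\infty_TL^2}^2+\|\na u\|_{L^2_TL^2}^2+\al\|u\|_{L^2_TL^2}^2\lesssim\va_0^2$.
\end{Lemma}
\begin{proof}
Multiply \eqref{mom} by $u$ and integrate. The pressure term is the time derivative of $\int H(\rho)$, where
\begin{align*}
H(\rho)=\rho\int_1^\rho\frac{P(s)-P(1)}{s^2}\,ds
\end{align*}
is comparable to $(\rho-1)^2$. For the electric term we have
\begin{align*}
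\int\rho u\cdot\na\phi=-\frac{d}{dt}\int\Big(\frac12|\na\phi|^2+\beta\,Q(\phi)\Big),\qquad Q(\phi)=1-(1+\phi)e^{-\phi}\ge0.
\end{align*}
If $\beta=0$, this follows from $\na\phi_t=-\Pi(\rho u)$. If $\beta=1$, differentiate \eqref{weak} in time and take $\chi=\phi$.

For the elastic term we use the flow starting at $t_0=0$. By \eqref{lag},
\begin{align*}
\int(\rho\F\F^T-\I):\na u=\int(\na\eta\,\mathbb G-\cof\na\eta):\na v=\frac{d}{dt}\int\Big(\frac12(\na\xi\,\mathbb G):\na\xi+(\mathbb G-\I):\na\xi\Big).
\end{align*}
The second equality holds because $\cof\na\eta-\I\in L^2$ is divergence free and $v\in H^1_0$. Denote the last integral by $E_{\rm el}$. We have shown that
\begin{align*}
\frac{d}{dt}\Big[\int\Big(\frac\rho2|u|^2+H(\rho)+\frac12|\na\phi|^2+\beta Q(\phi)\Big)+c^2E_{\rm el}\Big]+\mu\|\na u\|^2+\al\int\rho|u|^2\le0.
\end{align*}
The bracket is $O(\va_0^2)$ at $t=0$. If $c>0$, then $\mathbb G\ge\frac12\I$ and $\|\mathbb G-\I\|\lesssim\va_0$, so $E_{\rm el}\ge\frac18\|\na\xi\|^2-C\va_0^2$. Hence in that case
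\begin{align}\label{xi0}
\|\na\xi\|\lesssim\va_0.
\end{align}
Since $(\F-\I)\circ\eta=\na\xi\,\F_0+\F_0-\I$ and $\frac13\le J\le3$, this bounds $\|\F-\I\|$. The other bounds are immediate.
\end{proof}

Put $\omega=\|u\|_{L^\infty}+\|\na u\|_{L^\infty}+\|\na^2u\|_{L^3}$. By Lemma \ref{sob}(i), $\omega\lesssim\|\na u\|^{1/4}\|\na u\|_{H^2}^{3/4}$. Lemma \ref{l31} and \eqref{boot} therefore give
\begin{align}\label{kappa}
\sup_{[0,T]}\big([U]+\|U\|_{H^1}\big)\lesssim\ka,\qquad \|\omega\|_{L^2(0,T)}\lesssim\ka.
\end{align}
The transport equations then yield
\begin{align}\label{rhot}
\|(\rho_t,\F_t,\bS_t)\|\lesssim\|\na u\|+\|u\|_{L^6}\|\na U\|_{L^3}\lesssim\|\na u\|.
\end{align}
Next we estimate the acceleration.

\begin{Lemma}\label{l32}
It holds that $\|(U_t,\na u)\|_{L^\infty_TL^2}^2+\|\na u_t\|_{L^2_TL^2}^2+\al\|u_t\|_{L^2_TL^2}^2\lesssim M_0^2$.
\end{Lemma}
\begin{proof}
Strong solutions satisfy $u_{tt}\in L^2_TH^{-1}$ (see Appendix \ref{app}). So we may differentiate \eqref{mom} in time and pair with $u_t$. This gives
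\begin{align*}
\frac12\frac{d}{dt}\int\rho|u_t|^2+\mu\|\na u_t\|^2+\al\int\rho|u_t|^2\le I_1+I_2+I_3,
\end{align*}
where
\begin{align*}
I_1&=-\frac12\int\rho_t|u_t|^2-\int\rho(u_t\cdot\na u+u\cdot\na u_t)\cdot u_t,\\
I_2&=\int\rho_t(\na\phi-u\cdot\na u-\al u)\cdot u_t-\int\bS_t:\na u_t,\qquad I_3=\int\rho\na\phi_t\cdot u_t.
\end{align*}
In $I_1$ we insert $\rho_t=-\diver(\rho u)$ and integrate by parts until no derivative falls on $u$. Then
\begin{align*}
|I_1|\lesssim\int|u||u_t|\big(|\na u_t|+|\na\rho||u_t|\big)\lesssim\|u\|_{L^3}\|\na u_t\|^2\lesssim\ka\|\na u_t\|^2.
\end{align*}
By \eqref{kappa} and \eqref{rhot},
\begin{align*}
|I_2|\le\|\rho_t\|\,\|\na\phi-u\cdot\na u-\al u\|_{L^3}\|u_t\|_{L^6}+\|\bS_t\|\,\|\na u_t\|\lesssim\|\na u\|\,\|\na u_t\|.
\end{align*}
If $\beta=1$, then $|I_3|=|\int\phi_t\diver(\rho u_t)|\lesssim\|\na u\|\,\|\na u_t\|$ by Lemma \ref{potential}. If $\beta=0$, then $\na\phi_{tt}=-\Pi(\rho u)_t$, and hence
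\begin{align*}
I_3=-\frac12\frac{d}{dt}\|\na\phi_t\|^2-\int\rho_t\,u\cdot\na\phi_t.
\end{align*}
Since $\|\na\phi_t\|_{L^3}\lesssim\|u\|_{H^1}\lesssim\ka$, the last integral is $O(\|\na u\|^2)$. Altogether,
\begin{align*}
\frac{d}{dt}\Big(\int\rho|u_t|^2+(1-\beta)\|\na\phi_t\|^2\Big)+\mu\|\na u_t\|^2+\al\|u_t\|^2\le C\|\na u\|^2.
\end{align*}
The equations give $\|(u_t,\na\phi_t)(0)\|\lesssim M_0$. Integrating and using Lemma \ref{l31}, we obtain the bounds for $u_t$. Then
\begin{align*}
\|\na u(t)\|^2\le\|\na u_0\|^2+2\|\na u\|_{L^2_TL^2}\|\na u_t\|_{L^2_TL^2}\lesssim M_0^2.
\end{align*}
The remaining components of $U_t$ are bounded by \eqref{rhot} and Lemma \ref{potential}.
\end{proof}

\section{Higher-order Estimates}\label{s4}

The first two lemmas are linear. They take the place of the usual tangential and normal derivative estimates.

\begin{Lemma}\label{abstract}
Let $X$ be a complex Banach space and $|\cdot|_*$ a continuous seminorm on $X$. Let $K$ be a bounded operator on $X$ with $|Ky|_*\le C|y|_*$. Suppose that for each $\zeta$ with $\re\zeta\ge0$ there is $C_\zeta$ such that
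\begin{align}\label{res}
\|y\|_X\le C_\zeta\big(\|(\zeta+K)y\|_X+|y|_*\big)\quad\text{for all }y\in X.
\end{align}
Then there are $\tau,C'>0$ such that $\|e^{-\tau K}y\|_X\le\frac14\|y\|_X+C'|y|_*$ for all $y\in X$.
\end{Lemma}
\begin{proof}
The bounded sequences $(y_n)$ with $|y_n|_*\to0$ form a closed subspace of $\ell^\infty(X)$. Let $\widehat X$ be its quotient by the sequences that tend to $0$ in $X$. This is a Banach space with norm $\limsup\|y_n\|_X$. Acting term by term, $K$ induces a bounded operator $\widehat K$ on $\widehat X$, and $e^{-tK}$ induces $e^{-t\widehat K}$.

By \eqref{res}, $\zeta+\widehat K$ is bounded below whenever $\re\zeta\ge0$. Every boundary point of the spectrum of a bounded operator is an approximate eigenvalue. So the half-plane $\{\re\zeta\ge0\}$ contains no boundary point of the spectrum of $-\widehat K$. Being connected and unbounded, it does not meet that spectrum at all. By the spectral mapping theorem and the spectral radius formula, $\|e^{-\tau\widehat K}\|\le\frac18$ for some $\tau>0$.

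Suppose that the conclusion fails for this $\tau$. Then there are $y_n$ with $\|y_n\|_X=1$ and $\|e^{-\tau K}y_n\|_X>\frac14+n|y_n|_*$. It follows that $|y_n|_*\to0$, and so $\|e^{-\tau\widehat K}\|\ge\frac14$. This is a contradiction.
\end{proof}

For vector fields $y\in H^1$ we define
\begin{align*}
|y|_*=\|y\|_{H^{-1}}\quad\text{if }c>0,\qquad |y|_*=\|y\|_{H^{-1}}+\|\curl y\|\quad\text{if }c=0.
\end{align*}

\begin{Lemma}\label{damp}
There is $\tau>0$ with the following property. Let $0<t_1\le\tau$. Suppose that $v\in L^2(0,t_1;H^3\cap H^1_0)$ and $Y\in H^1(0,t_1;H^1)$ satisfy
\begin{align*}
Y=-\cL v+f_1,\qquad Y_t=\cM v+f_2.
\end{align*}
Put $\mathcal I=\int_0^{t_1}(\|f_1\|_{H^1}+\|f_2\|_{H^1}+\|\na v\|)\,dt$. Then $\|Y(t_1)\|_{H^1}\lesssim\|Y(0)\|_{H^1}+\mathcal I$. If $t_1=\tau$, then
\begin{align*}
\|Y(\tau)\|_{H^1}\le\tfrac14\|Y(0)\|_{H^1}+C|Y(0)|_*+C\mathcal I.
\end{align*}
\end{Lemma}
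\begin{proof}
With Dirichlet conditions, $(1-\cL)^{-1}$ maps $H^{-1}$ to $H^1_0$, and $H^1$ to $H^3\cap H^1_0$. Hence $K=-\cM(1-\cL)^{-1}$ is bounded on $H^{-1}$ and on $X=H^1(\Omega;\mathbb C^3)$. If $c=0$, then $\curl Ky=0$. So in both cases $|Ky|_*\lesssim|y|_*$.

{\it Step 1.} We verify \eqref{res}. Let $w=(1-\cL)^{-1}y$. Then $\|w\|_{H^1}\lesssim|y|_*$ and $\|y\|_{H^1}\lesssim\|w\|_{H^3}$, and
\begin{align*}
(\zeta\mu+c^2)\Delta w+\big(\zeta(\mu+\lambda)+\gamma\big)\na\diver w=\zeta w-(\zeta+K)y.
\end{align*}
Suppose that $(\zeta,c)\ne(0,0)$, and multiply this equation by $e^{-\frac i2\arg\zeta}$, with $\arg0=0$. Both coefficients on the left then have positive real part, so Lemma \ref{ell}(i) gives \eqref{res}. If $\zeta=c=0$, then
\begin{align*}
\gamma\na\diver w=-Ky,\qquad \mu\curl\Delta w=\curl w-\curl y,
\end{align*}
and \eqref{res} follows from Lemma \ref{curl}. We take $\tau$ from Lemma \ref{abstract}.

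{\it Step 2.} We show that $\|Kv\|_{H^1}\lesssim\|\na v\|$ for $v\in H^1_0$. The Dirichlet realization $A$ of $-\cL$ is self-adjoint and nonnegative. The domain of $A^{1/2}$ is $H^1_0$, and $\|A^{1/2}v\|$ is comparable to $\|\na v\|$. For $w=(1+A)^{-1}v$ the spectral theorem gives
\begin{align*}
\|A^{1/2}w\|+\|Aw\|+\|A^{3/2}w\|\le3\|A^{1/2}v\|.
\end{align*}
Thus $\|\na w\|+\|\cL w\|_{H^1}\lesssim\|\na v\|$, and Lemma \ref{ell}(i) proves the claim.

{\it Step 3.} Since $(1-\cL)v=Y-f_1+v$, we have $Y_t+KY=f_2+Kf_1-Kv$. Both assertions now follow from Duhamel's formula, Step 2 and Lemma \ref{abstract}.
\end{proof}

We return to the solution satisfying \eqref{boot}. Put
\begin{align*}
\cB=M_0+\ka M,\qquad \cN(t)=\ka\|\na u\|_{H^2}+M\omega.
\end{align*}
By \eqref{kappa}, $\|\cN\|_{L^2(0,T)}\lesssim\ka M$. The remainder in \eqref{Dz} satisfies
\begin{align}\label{R}
\|R\|_{H^1}\lesssim[U]\,\|\na^2u\|_{H^1}+\|\na U\|_{H^1}\|\na u\|_{L^\infty}+\|\na U\|_{L^3}\|\na^2u\|_{L^6}\lesssim\cN.
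\end{align}
Similarly $\|r\|_{H^1}\lesssim\cN+\al\|u\|_{H^1}$. Since $\al\le\bar\al$, Lemma \ref{l31} gives
\begin{align}\label{r}
\|r\|_{L^2_TH^1}\lesssim\cB.
\end{align}

We have no bound for $f=u_t-\na\phi$ in $L^2_TL^2$ that is uniform in $T$ and $\al$. We therefore filter out its slow part. For a function $g$ of time with values in a Banach space, let
\begin{align*}
\av g(t)=\int_0^te^{s-t}g(s)\,ds,\qquad g^\sharp=g-\av g=\pa_t\av g.
\end{align*}
Integration by parts gives $g^\sharp=e^{-t}g(0)+\av{g_t}$. By Young's inequality,
\begin{align}\label{filter}
\|\av g\|_{L^2_T}\le\|g\|_{L^2_T},\qquad\|g^\sharp\|_{L^2_T}\le2\|g\|_{L^2_T},\qquad\|g^\sharp\|_{L^2_T}\le\|g(0)\|+\|g_t\|_{L^2_T},
\end{align}
where the norms are those of the Banach space.

\begin{Lemma}\label{l43}
It holds that
\begin{align*}
\|f^\sharp\|_{L^2_TH^1}+\|\curl\av f\|_{L^2_TL^2}+\|\av f\|_{L^\infty_TH^1}\lesssim\cB,\qquad\|\av f\|_{L^\infty_TH^2}\lesssim M.
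\end{align*}
\end{Lemma}
\begin{proof}
We have $\av f=u-e^{-t}u_0-\av{u+\na\phi}$. The two bounds that are uniform in time thus follow from \eqref{boot} and Lemmas \ref{potential}, \ref{l31} and \ref{l32}.

Next, $\curl f=\curl u_t$ and $\diver f=\diver u_t-\Delta\phi$. By Lemma \ref{potential} and \eqref{rhot}, $\|\Delta\phi_t\|\lesssim\|\na u\|$. Apply the first two inequalities of \eqref{filter} to $\na u_t$ and the third to $\Delta\phi$. This gives
\begin{align*}
\|(\curl\av f,\curl f^\sharp,\diver f^\sharp)\|_{L^2_TL^2}\lesssim M_0.
\end{align*}
By \eqref{zf}, $f=z+(\cL u-r)$, and $\|\cL u-r\|_{L^2_TH^{-1}}\lesssim\cB$ by Lemma \ref{l31} and \eqref{r}. Also $\|z(0)\|_{H^1}\lesssim M_0$ and $\|z\|_{H^1}\lesssim M$. Hence \eqref{Dz} and \eqref{R} give
\begin{align*}
\|z_t\|_{H^{-1}}=\|\cM u+R-u\cdot\na z\|_{H^{-1}}\lesssim\|\na u\|+\cN.
\end{align*}
So $\|f^\sharp\|_{L^2_TH^{-1}}\lesssim\cB$ by \eqref{filter}. Finally, $u_t$ vanishes on $\pa\Omega$. Therefore $f^\sharp\times\nu=0$ on $\Gamma_D$ and $f^\sharp\cdot\nu=0$ on $\Gamma_N$, and Lemma \ref{ell}(iv) completes the proof.
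\end{proof}

We can now estimate the highest derivatives of the velocity.

\begin{Lemma}\label{l44}
It holds that $\|\na u\|_{L^2_TH^2}+\|z\|_{L^\infty_TH^1}\lesssim\cB$.
\end{Lemma}
\begin{proof}
{\it Step 1.} Let $y=z-\av f$, which belongs to $C([0,T];H^1)\cap C^1([0,T];L^2)$. By \eqref{zf} and \eqref{Dz},
\begin{align}\label{y}
y=-\cL u+r+f^\sharp,\qquad D_ty=\cM u+R-f^\sharp-u\cdot\na\av f.
\end{align}
We have $\|u\cdot\na\av f\|_{H^1}\lesssim\omega\|\av f\|_{H^2}\lesssim\cN$. Put
\begin{align*}
\cG=\cN+\|\na u\|+\|r\|_{H^1}+\|f^\sharp\|_{H^1}+\|\curl\av f\|.
\end{align*}
Then $\|\cG\|_{L^2(0,T)}\lesssim\cB$. Moreover
\begin{align}\label{ystar}
|y|_*\lesssim\cG.
\end{align}
This follows from the first equation in \eqref{y} and, when $c=0$, from $\curl y=-\curl\av f$.

{\it Step 2.} Let $\tau$ be as in Lemma \ref{damp}. Fix $t_0$, and consider the flow starting at $t_0$ for $t_0\le t\le\min(t_0+\tau,T)$. On this interval $\int\omega\,dt\lesssim\ka$, so $\|\na\xi\|_{L^\infty}\lesssim\ka$ by Gronwall's inequality. The difference $\na^2v-(\na^2u)\circ\eta$ is a sum of terms of the forms
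\begin{align*}
(\na^2u\circ\eta)\,(\na\eta\otimes\na\eta-\I\otimes\I)\qquad\text{and}\qquad(\na u\circ\eta)\,\na^2\xi.
\end{align*}
Differentiating once more and using \eqref{comp}, we find
\begin{align}\label{chain}
\|\na^2v-(\na^2u)\circ\eta\|_{H^1}\lesssim\ka\|\na u\|_{H^2}+\big(\|\na u\|_{L^\infty}+\|\na^2u\|_{L^3}\big)\|\na^2\xi\|_{H^1}.
\end{align}
Since $\xi_t=v$, it follows that $\|\na^2\xi_t\|_{H^1}\lesssim\|\na u\|_{H^2}+\omega\|\na^2\xi\|_{H^1}$. Gronwall's inequality gives $\|\na^2\xi\|_{H^1}\lesssim M$. So the left-hand side of \eqref{chain} is $O(\cN)$.

Let $Y=y\circ\eta$, so that $Y_t=(D_ty)\circ\eta$. Composing \eqref{y} with $\eta$, we obtain
\begin{align*}
Y=-\cL v+f_1,\qquad Y_t=\cM v+f_2,\qquad\|f_1\|_{H^1}+\|f_2\|_{H^1}+\|\na v\|\lesssim\cG.
\end{align*}

{\it Step 3.} We have $Y(t_0)=y(t_0)$ and $\|y(t)\|_{H^1}\le2\|Y(t)\|_{H^1}$. Lemma \ref{damp} and \eqref{ystar} therefore give
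\begin{align}
\|y(t)\|_{H^1}&\le C\|y(t_0)\|_{H^1}+C\int_{t_0}^t\cG\,ds&&\text{if }0\le t-t_0\le\tau,\label{short}\\
\|y(t)\|_{H^1}&\le\tfrac12\|y(t-\tau)\|_{H^1}+C\cG(t-\tau)+C\int_{t-\tau}^t\cG\,ds&&\text{for a.e. }t\in(\tau,T).\label{long}
\end{align}
Since $y(0)=z(0)$, \eqref{short} with $t_0=0$ shows that $\|y(t)\|_{H^1}\lesssim\cB$ for $t\le\tau$. Taking the $L^2(\tau,T)$ norm of \eqref{long}, we then get
\begin{align*}
\|y\|_{L^2_TH^1}\le\tfrac12\|y\|_{L^2_TH^1}+C\cB.
\end{align*}
Thus $\|y\|_{L^2_TH^1}\lesssim\cB$. For $t>\tau$, averaging \eqref{short} over $t_0\in(t-\tau,t)$ gives $\|y(t)\|_{H^1}\lesssim\cB$ as well. The bound for $z=y+\av f$ follows from Lemma \ref{l43}. The bound for $\na u$ follows from $\cL u=r+f^\sharp-y$ and Lemma \ref{ell}(i).
\end{proof}

It remains to recover the density and the deformation gradient from $z$.

\begin{Lemma}\label{l45}
It holds that $\|U\|_{L^\infty_TH^2}\lesssim\cB$. If $c>0$, the flow starting at $t_0=0$ satisfies $[\na\xi]\lesssim\ka$ and $\|\na\xi\|_{H^2}\lesssim\cB$.
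\end{Lemma}
\begin{proof}
By \eqref{mom} and Lemmas \ref{l31}, \ref{l32} and \ref{l44}, $\|\cL u\|\lesssim\cB$. Hence $\|u\|_{H^2}\lesssim\cB$.

If $c=0$, then $\na\rho=-\rho z/P'(\rho)$. So $\|\na\rho\|_{H^1}\lesssim\|z\|_{H^1}\lesssim\cB$ by Lemma \ref{sob}(iii).

Let $c>0$. By \eqref{lag}, $\na\xi=(\F\circ\eta)\F_0^{-1}-\I$. Using \eqref{kappa}, we obtain in turn
\begin{align*}
\|\na\xi\|_{L^\infty}\lesssim\ka,\qquad\|\na^2\xi\|_{L^3}\lesssim\ka,\qquad\|\na\xi\|_{H^2}\lesssim M.
\end{align*}
Split $\bP$ into its linear part in $(\rho_0-1,\F_0-\I,\na\xi)$ and a remainder. By Lemma \ref{sob}(iii), the remainder is $O(\ka M)$ in $H^2$. Thus \eqref{piola} gives
\begin{align*}
\|\cM\xi\|_{H^1}\lesssim\|z\|_{H^1}+M_0+\ka M\lesssim\cB.
\end{align*}
Lemma \ref{ell}(i) and \eqref{xi0} yield $\|\na\xi\|_{H^2}\lesssim\cB$. Then $\|(\rho-1,\F-\I)\|_{H^2}\lesssim\cB$ by \eqref{lag}.

In both cases, Lemma \ref{potential} bounds $\|\na\phi\|_{H^2}$.
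\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s5}

\textbf{Step 1:} {\it A priori estimates.} We collect \eqref{kappa} and Lemmas \ref{l44} and \ref{l45}.

\begin{Proposition}\label{apriori}
There are $\ka_0\in(0,\frac12]$ and $C_1\ge1$ such that every strong solution obeying \eqref{boot} satisfies
\begin{align*}
\|U\|_{L^\infty_TH^2}+\|\na u\|_{L^2_TH^2}\le C_1(M_0+\ka M),\qquad\|U\|_{L^\infty_TL^\infty}\le C_1\ka.
\end{align*}
\end{Proposition}

\textbf{Step 2:} {\it Local existence.} The following result is proved in Appendix \ref{app}.

\begin{Proposition}\label{local}
For admissible data, \eqref{sys}--\eqref{bc} has a strong solution on an interval $[0,T_0]$. The time $T_0>0$ depends on the data only through an upper bound for $M_0$ and a positive lower bound for $\rho_0$. Strong solutions are unique.
\end{Proposition}

\textbf{Step 3:} {\it Continuation.} We may assume that $M_0>0$. Take $M=4C_1M_0$. Under \eqref{small} we have $\ka\le(4C_1)^{3/4}\delta^{1/4}$, and $\|U_0\|_{L^\infty}\lesssim\delta^{1/4}$ by Lemma \ref{sob}(i). Choose $\delta$ so small that $\ka\le\ka_0/(4C_1)$ and $\|U_0\|_{L^\infty}\le\ka_0/2$. Then \eqref{boot} holds for small $T$.

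Whenever \eqref{boot} holds, Proposition \ref{apriori} improves its first two bounds to $M/2$ and $\ka_0/4$. By continuity, \eqref{boot} holds throughout the maximal interval of existence. There $\|U\|_{H^2}\le M$ and $\rho\ge\frac12$, so this interval is $[0,\infty)$ by Proposition \ref{local}. The estimates \eqref{est1} and \eqref{est2} follow from \eqref{boot} and Lemmas \ref{l31} and \ref{l32}. \qed

\section{Proof of Theorem \ref{th2}}\label{s6}

By \eqref{est2}, $\na u\in H^1(0,\infty;L^2)$. Hence $\|u(t)\|_{L^6}\lesssim\|\na u(t)\|\to0$, and by interpolation $u(t)\to0$ uniformly. By \eqref{mom} and \eqref{est2},
\begin{align}\label{e}
e:=z+\na\phi=u_t+u\cdot\na u+\al u-\rho^{-1}\cL u\in L^2(0,\infty;L^6).
\end{align}
Since $U$ is bounded in $H^2$, it suffices to prove uniform convergence. The $W^{1,p}$ statement then follows by interpolation. In the domains considered here, $\|g\|_{L^6}\lesssim\|\na g\|$ for every $g\in L^6$ with $\na g\in L^2$.

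Steps 1--3 treat the case $c>0$. We use the flow starting at $t_0=0$, and put $\psi=\phi\circ\eta$ and $W=(\xi,\psi)$. By \eqref{piola} and \eqref{weak},
\begin{align}\label{stat}
\begin{cases}
\diver\bP+\rho_0\na\eta^{-T}\na\psi=\rho_0\,e\circ\eta,\\[2pt]
\displaystyle\int\big[J\,\na\eta^{-T}\na\psi\cdot\na\eta^{-T}\na\vartheta+(\rho_0-Je^{-\beta\psi})\vartheta\big]=0\quad\text{for all }\vartheta\in V.
\end{cases}
\end{align}
By \eqref{xi0}, \eqref{kappa} and Lemmas \ref{potential} and \ref{l45}, each $W(t)$ satisfies, for a fixed $C_2$,
\begin{align}\label{class}
W\in L^6,\qquad\xi|_{\pa\Omega}=0,\qquad\psi|_{\Gamma_D}=0,\qquad\|(\na\xi,\na\psi,\beta\psi)\|_{L^2\cap L^\infty}\le C_2\ka.
\end{align}
We take $C_2$ so large that also $\|\F_0^{-1}-\I\|_{L^2\cap L^\infty}\le C_2\ka$. Call $W$ an \emph{equilibrium} if it satisfies \eqref{class} and solves \eqref{stat} with $e=0$.

\textbf{Step 1:} {\it If $\delta$ is small, there is at most one equilibrium.} The proof also applies when $\Omega$ is replaced by $\R^3$, or $(\rho_0,\F_0)$ by $(1,\I)$.

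Let $(\zeta,\chi)$ be the difference of two equilibria, and let $d=|\na\zeta|+|\na\chi|+\beta|\chi|\in L^2$. Subtracting the equations gives
\begin{align}
\cM\zeta+\na\chi&=\diver R_1+R_2,\label{d1}\\
\int(\na\chi\cdot\na\vartheta+\beta\chi\vartheta-\vartheta\diver\zeta)&=\int(R_3\cdot\na\vartheta+R_4\vartheta)\quad\text{for all }\vartheta\in V.\label{d2}
\end{align}
Here $|R_j|\le k\,d$ for a function $k$ with $\|k\|_{L^3\cap L^\infty}\lesssim\ka$. In particular, $\|R_j\|_{L^{6/5}\cap L^2}\lesssim\ka\|d\|$.

We claim that $\chi\in L^2$. By \eqref{d1},
\begin{align}\label{necas}
\Big|\int\chi\diver w\Big|\le C_\chi\|\na w\|\quad\text{for all }w\in C_c^\infty(\Omega).
\end{align}
Suppose first that the domain is $\R^3$ or the half-space, and let $D_\ell$ be the ball or half-ball of radius $\ell$ about the origin. Ne\v cas' inequality \cite[Chapter III]{Galdi} states that \eqref{necas} implies $\|\chi-\chi_\ell\|_{L^2(D_\ell)}\le CC_\chi$, where $\chi_\ell$ is the mean over $D_\ell$. By scaling, $C$ does not depend on $\ell$. Since $\chi\in L^6$, we have $\chi_\ell\to0$, and Fatou's lemma proves the claim. In an exterior domain, multiply $\chi$ by a smooth function which vanishes near the obstacle and equals $1$ far from it. The product satisfies \eqref{necas} on $\R^3$, and the claim follows again.

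We may now take $\vartheta=\chi$ in \eqref{d2}. We may also test \eqref{d1} with $-\zeta$, which is a limit of $C_c^\infty(\Omega)$ fields in the norm $\|\na\cdot\|$. When the two identities are added, the terms $\pm\int\chi\diver\zeta$ cancel, and
\begin{align*}
c^2\|\na\zeta\|^2+\gamma\|\diver\zeta\|^2+\|\na\chi\|^2+\beta\|\chi\|^2\lesssim\ka\|d\|^2.
\end{align*}
For small $\ka$ this forces $d=0$, and hence $(\zeta,\chi)=0$.

\textbf{Step 2:} {\it Compactness.} Let $t_n\to\infty$ and $x_n\in\Omega$. After passing to a subsequence, one of the following cases occurs, and we define $a_n$ and $\Omega_*$ accordingly.
\begin{enumerate}
\item[(a)] The sequence $x_n$ is bounded. Put $a_n=0$ and $\Omega_*=\Omega$.
\item[(b)] $\operatorname{dist}(x_n,\pa\Omega)\to\infty$. Put $a_n=x_n$ and $\Omega_*=\R^3$.
\item[(c)] $\Omega$ is the half-space, $|x_n|\to\infty$, and $\operatorname{dist}(x_n,\pa\Omega)$ is bounded. Let $a_n$ be the projection of $x_n$ onto $\pa\Omega$, and put $\Omega_*=\Omega$.
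\end{enumerate}
The function $W$ is bounded in $W^{2,6}$. Its derivative $W_t=(u,D_t\phi)\circ\eta$ is bounded in $L^6$. By the Arzel\`a-Ascoli theorem, a subsequence of $W(a_n+\cdot,t_n+s)$ converges in $C^1_{\rm loc}(\overline{\Omega_*})$, uniformly for $s\in[0,1]$. By \eqref{e}, we may also assume that $\|e(t_n+s)\|_{L^6}\to0$ for a.e. $s$.

We pass to the limit in \eqref{stat} with test functions of bounded support, which are dense. For a.e. $s$ the limit is an equilibrium in $\Omega_*$. Its data are $(\rho_0,\F_0)$ in case (a). In cases (b) and (c) they are $(1,\I)$, because $H^2$ functions vanish at infinity. By Step 1 and continuity in $s$, the limit does not depend on $s$. Case (a) thus produces the unique equilibrium $W_\infty=(\xi_\infty,\psi_\infty)\in W^{2,6}$. In cases (b) and (c) the limit is $0$.

Now $W_\infty$ and $\na W_\infty$ vanish at infinity, and $x_n-a_n$ is bounded. So in every case
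\begin{align*}
|W(x_n,t_n)-W_\infty(x_n)|+|\na W(x_n,t_n)-\na W_\infty(x_n)|\to0
\end{align*}
along the subsequence. As $(x_n,t_n)$ was arbitrary, $W(t)\to W_\infty$ in $W^{1,\infty}$.

\textbf{Step 3:} {\it The limit in Eulerian variables.} Extended by zero, $\xi_\infty$ has a small Lipschitz constant on $\R^3$. Hence $\eta_\infty=\mathrm{id}+\xi_\infty$ is a $C^1$ diffeomorphism of $\overline\Omega$. Define
\begin{align*}
\rho_\infty\circ\eta_\infty=\rho_0/\det\na\eta_\infty,\qquad\F_\infty\circ\eta_\infty=\na\eta_\infty\F_0,\qquad\phi_\infty\circ\eta_\infty=\psi_\infty.
\end{align*}
Reversing the change of variables shows that this is a stationary solution. By \eqref{lag} and Step 2, $U(t)\circ\eta(t)\to U_\infty\circ\eta_\infty$ and $\eta(t)\to\eta_\infty$ uniformly. Since $U_\infty$ is uniformly continuous, $U(t)\to U_\infty$ uniformly. By \eqref{est2}, $U_\infty\in H^2$.

If $U_\infty=0$, the displayed formulas give \eqref{constr} with $\varphi_0=\xi_\infty$. Conversely, assume \eqref{constr} with $\varphi_0\in L^6$, and take $(\xi,\psi)=(\varphi_0,0)$. Then $J=\rho_0$ and $\na\eta\,\mathbb G=\rho_0\F_0^T=\cof\na\eta$, so $\diver\bP=0$. Thus $(\varphi_0,0)$ is the equilibrium, and $U_\infty=0$. This proves (ii).

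\textbf{Step 4:} {\it The case $c=0$.} We apply the argument of Step 2 directly to $(\rho-1,\phi)$. This pair is bounded in $W^{1,6}\times W^{2,6}$, and its time derivative is bounded in $L^2\times L^6$. So the translates converge in $C_{\rm loc}\times C^1_{\rm loc}$, uniformly in $s$. By \eqref{e}, for a.e. $s$ the limit solves \eqref{weak} in $\Omega_*$ and satisfies $\na\phi=\na h(\rho)$. Both $\phi$ and $h(\rho)$ lie in $L^6$, so $\phi=h(\rho)$, and this function belongs to $V$. Taking it as the test function in \eqref{weak}, we get
\begin{align*}
\int_{\Omega_*}\big[|\na\phi|^2+(\rho-1)h(\rho)+(1-e^{-\beta\phi})\phi\big]=0.
\end{align*}
Each term is nonnegative, so the limit is $\rho=1$, $\phi=0$. As in Step 2, it follows that $U(t)\to0$ uniformly. This proves (i). \qed

\appendix

\section{Local Existence}\label{app}

We prove Proposition \ref{local} by the usual scheme of boundedness in a high norm and contraction in a low norm, cf. \cite{CCK}. For $T\le1$ put
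\begin{align*}
\|w\|_{\mathcal V}&=\|w\|_{L^\infty_TH^2}+\|w\|_{L^2_TH^3}+\|w_t\|_{L^\infty_TL^2}+\|w_t\|_{L^2_TH^1}+\|w_{tt}\|_{L^2_TH^{-1}},\\
\|w\|_{\mathcal W}&=\|w\|_{L^\infty_TL^2}+\|w\|_{L^2_TH^1}+\|w_t\|_{L^2_TH^{-1}}.
\end{align*}
Consider the linear problem
\begin{align}\label{lin}
\rho_0u_t-\cL u=g,\qquad u|_{\pa\Omega}=0,\qquad u(0)=u_0.
\end{align}
Apply Lions' theorem for parabolic problems \cite[Chapter 3]{LM}, with pivot space $L^2(\rho_0dx)$, to $u$ and to $u_t$. Together with Lemma \ref{ell}(i), this gives a unique solution with
\begin{align}
\|u\|_{\mathcal W}&\le C_0\big(\|u_0\|+\|g\|_{L^2_TH^{-1}}\big),\label{linW}\\
\|u\|_{\mathcal V}&\le C_0\big(\|u_0\|_{H^2}+\|g\|_{L^\infty_TL^2}+\|g\|_{L^2_TH^1}+\|g_t\|_{L^2_TH^{-1}}\big).\label{linV}
\end{align}
The constant $C_0$ depends on the data only through $M_0$ and $\inf\rho_0$, and it does not depend on $T$.

Let $\mathcal K$ be the set of $w$ with $w|_{\pa\Omega}=0$, $w(0)=u_0$ and $\|w\|_{\mathcal V}\le N$. By weak compactness, $\mathcal K$ is complete for $\|\cdot\|_{\mathcal W}$. By interpolation, its elements satisfy $w\in C([0,T];H^2)$ and $w_t\in C([0,T];L^2)$.

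Given $w\in\mathcal K$, solve the two transport equations with velocity $w$ along characteristics. The standard transport estimates bound $(\rho-1,\F-\I)$ in $C([0,T];H^2)$, and $(\rho_t,\F_t)$ in $C([0,T];H^1)$, by a constant $C_N$. By Lemma \ref{sob}(i), $[\rho-\rho_0]\le C_NT^{1/2}$. In particular $\rho\ge\frac12\inf\rho_0$ for small $T$. If $\beta=1$, define $\phi$ by Lemma \ref{potential}. If $\beta=0$, put $\na\phi=\na\phi_0-\int_0^t\Pi(\rho w)\,ds$, which solves \eqref{weak}. Let $\Psi(w)$ be the solution of \eqref{lin} with
\begin{align*}
g=g(w)=(\rho_0-\rho)w_t+q,\qquad q=\diver\bS+\rho(\na\phi-w\cdot\na w-\al w).
\end{align*}
The fixed points of $\Psi$ are strong solutions.

{\it Step 1: $\Psi$ maps $\mathcal K$ into itself.} By Lemmas \ref{sob} and \ref{potential},
\begin{align*}
\|q\|_{L^\infty_TH^1}+\|q_t\|_{L^\infty_TH^{-1}}\le C_N.
\end{align*}
The value $q(0)$ is determined by the data. By Lemma \ref{sob}(ii), $\|q-q(0)\|_{L^\infty_TL^2}\to0$ as $T\to0$, uniformly on $\mathcal K$. The term $(\rho_0-\rho)w_t$ has time derivative $(\rho_0-\rho)w_{tt}-\rho_tw_t$. By Lemma \ref{sob}(iii), it contributes at most $C_NT^{1/2}$ to the right-hand side of \eqref{linV}. Take
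\begin{align*}
N\ge C_0(\|u_0\|_{H^2}+\|q(0)\|+1).
\end{align*}
Then $\Psi(\mathcal K)\subset\mathcal K$ for small $T$. The set $\mathcal K$ is not empty, since it contains the solution of \eqref{lin} with $g=0$.

{\it Step 2: $\Psi$ is a contraction.} Let $w,\tilde w\in\mathcal K$. In the $L^2$ estimate for the difference of the transport equations, the source terms satisfy
\begin{align*}
\|(w-\tilde w)\cdot\na(\tilde\rho,\tilde\F)\|+\|\,|\na(w-\tilde w)|\,|(\tilde\rho,\tilde\F)|\,\|\le C_N\|w-\tilde w\|_{H^1}.
\end{align*}
Gronwall's inequality and the definition of $\phi$ then give
\begin{align*}
\|(\rho-\tilde\rho,\F-\tilde\F,\na\phi-\na\tilde\phi)\|_{L^\infty_TL^2}\le C_NT^{1/2}\|w-\tilde w\|_{\mathcal W}.
\end{align*}
By Lemma \ref{sob}(iii) and the embedding $L^{6/5}\subset H^{-1}$, we deduce
\begin{align*}
\|q-\tilde q\|_{L^\infty_TH^{-1}}&\le C_N\|w-\tilde w\|_{\mathcal W},\\
\|(\rho_0-\rho)(w-\tilde w)_t\|_{L^2_TH^{-1}}+\|(\rho-\tilde\rho)\tilde w_t\|_{L^2_TH^{-1}}&\le C_NT^{1/2}\|w-\tilde w\|_{\mathcal W}.
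\end{align*}
Hence $\|g(w)-g(\tilde w)\|_{L^2_TH^{-1}}\le C_NT^{1/2}\|w-\tilde w\|_{\mathcal W}$. By \eqref{linW}, $\Psi$ is a contraction for small $T$. This proves existence, with $T_0$ as stated.

{\it Step 3: Uniqueness.} For any strong solution, differentiating $\rho u_t=\cL u+q$ in time shows that $u_{tt}\in L^2_TH^{-1}$. So any two strong solutions with the same data are fixed points of $\Psi$ in one set $\mathcal K$, with $N$ large and $T$ small. By Step 2 they coincide near $t=0$. Repeating the argument at later times, we see that they coincide wherever both are defined. \qed

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{Ber} S. K. Berberian, Approximate proper vectors, Proc. Amer. Math. Soc. 13 (1962), 111--114.

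\bibitem{CCK} Y. Cho, H. J. Choe and H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, J. Math. Pures Appl. 83 (2004), 243--275.

\bibitem{DWY} J. Deng, Y. Wang and J. Yang, Decay estimates for the compressible viscoelastic equations in an exterior domain, arXiv:2506.07215.

\bibitem{DL} Y. Du and H. Liu, Stability of steady states of the 3-D Navier-Stokes-Poisson equations with non-flat doping profile in exterior domains, arXiv:2411.03594.

\bibitem{Galdi} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.

\bibitem{Gri} P. Grisvard, Elliptic Problems in Nonsmooth Domains, Pitman, 1985.

\bibitem{JJ} F. Jiang and S. Jiang, Strong solutions of the equations for viscoelastic fluids in some classes of large data, J. Differential Equations 282 (2021), 148--183.

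\bibitem{LM} J.-L. Lions and E. Magenes, Non-Homogeneous Boundary Value Problems and Applications I, Springer, 1972.

\bibitem{LLZ} H. Liu, T. Luo and H. Zhong, Global solutions to compressible Navier-Stokes-Poisson and Euler-Poisson equations of plasma on exterior domains, J. Differential Equations 269 (2020), 9936--10001.

\bibitem{LWZ} H. Liu, J. Wu and H. Zhong, Global solutions to the compressible Navier-Stokes-Poisson equations in the half-space and exterior domains, arXiv:2610.15588.

\bibitem{LZ} H. Liu and H. Zhong, Global solutions to the initial boundary problem of 3-D compressible Navier-Stokes-Poisson on bounded domains, Z. Angew. Math. Phys. 72 (2021), Article 78.

\bibitem{MN} A. Matsumura and T. Nishida, Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids, Comm. Math. Phys. 89 (1983), 445--464.

\bibitem{Qian} J. Qian, Initial boundary value problems for the compressible viscoelastic fluid, J. Differential Equations 250 (2011), 848--865.

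\bibitem{SW} R. Shen and Y. Wang, Global well-posedness of the compressible electrically conducting viscoelastic fluids subject to the Coulomb force in the half space (2026), as cited in \cite{LWZ}.

\bibitem{Temam} R. Temam, Navier-Stokes Equations: Theory and Numerical Analysis, North-Holland, 1977.

\bibitem{WW21} Y. Wang and W. Wu, Initial boundary value problems for the three-dimensional compressible elastic Navier-Stokes-Poisson equations, Adv. Nonlinear Anal. 10 (2021).

\bibitem{WW} W. Wu and Y. Wang, On the half-space or exterior problems of the 3D compressible elastic Navier-Stokes-Poisson equations, SIAM J. Math. Anal. 55 (2023).

\bibitem{Zhu} Y. Zhu, Global classical solutions of 3D compressible viscoelastic system near equilibrium, arXiv:1809.04490.

\bibitem{Zum} K. Zumbrun, Pseudodifferential damping estimates and stability of relaxation shocks, arXiv:2407.14484.

\end{thebibliography}

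\end{document}
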